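# Global large solutions of the 2D compressible MHD and Navier–Stokes equations with sublinear bulk viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic compressible MHD equations on $\mathbb T^2$ with constant shear viscosity and density-dependent bulk viscosity $\lambda(\rho)$. We prove global existence and uniqueness of strong solutions for arbitrarily large data, with vacuum allowed, when $\lambda(\rho)\gtrsim\rho(\log\rho)^{-a}$ at large density for some $a<1/2$. The density is bounded uniformly in time. For MHD this extends the range $\lambda=\rho^\beta$, $\beta>1$, to the endpoint $\beta=1$ and to sublinear laws. With zero magnetic field it goes beyond the recent Navier–Stokes results for $\lambda=\rho$. The new ingredient is an estimate of the effective viscous flux along particle paths, obtained from the resolvents of the time-dependent viscous operator.

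## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, write $\dot f=D_tf=f_t+u\cdot\nabla f$ and consider

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho\dot u+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\operatorname{div}u\big)+\operatorname{div}M,\\
&\dot H=\eta\Delta H+H\cdot\nabla u-H\operatorname{div}u,\qquad \operatorname{div}H=0.
\end{aligned}\tag{1.1}
$$

Here $P=\rho^\gamma$, $M=H\otimes H-\frac12|H|^2\,\mathrm{Id}$, $\gamma>1$ and $\mu,\eta>0$. The case $H=0$ is the barotropic Navier–Stokes system.

### Previous results

**Navier–Stokes.** For $\lambda=\rho^\beta$, Vaigant and Kazhikhov [VK] proved global regularity for large data when $\beta>3$. Jiu, Wang and Xin [JWX] allowed vacuum, and Huang and Li [HL] reached $\beta>4/3$. The best results I know date from November 2026.

- Fan, Jiang, Li and Lü [FJLL] treat $\lambda\gtrsim\rho(\log\rho)^\kappa$ with $\kappa>1/2$, hence every $\beta>1$. They obtain time-uniform bounds on $\mathbb T^2$ and $\mathbb R^2$.
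- Fan, Huang and Lei [FHL] treat $\lambda=\rho$ on $\mathbb T^2$, with a density bound that depends on the time interval.
- Li, Liang and Ye [LLY] treat $\lambda=\rho$ on $\mathbb R^2$.

For a different system, the heat-conducting equations, Lei and Song [LS] admit the laws $\rho(1+\rho)^{-\varepsilon}/\log\log(e^e+\rho)$ for suitable $\varepsilon$.

**MHD.** Mei [M] states global classical solvability for $\beta>1$ on $\mathbb T^2$ and $\mathbb R^2$. Chen, Huang and Shi [CHS] treat bounded domains for $\beta>4/3$, and Huang and Yan [HY] treat radial flows for $\beta>1$.

### Main result

**Theorem 1.** Let $0\le a<1/2$, $K\ge1$ and $2<q<\infty$. There is a number $R_*=R_*(\mu,\eta,\gamma,a,K)$ with the following property. Suppose that $0\le\lambda\in C^\infty((0,\infty))$ satisfies

$$\lambda\le K\ \text{ on }(0,1],\qquad s|\lambda'(s)|\le K(1+\lambda(s))\quad(s>0),\tag{A1}$$

$$s\le K(1+\lambda(s))\log^a(e+s)\qquad(0<s\le 2R_*).\tag{A2}$$

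Let $0\le\rho_0\in W^{1,q}$ and $u_0,H_0\in H^1$ satisfy $\operatorname{div}H_0=0$ and

$$\int\rho_0\ge K^{-1},\qquad \|\rho_0\|_{L^\infty}+\|u_0\|_{H^1}+\|H_0\|_{H^1}\le K.\tag{1.2}$$

If $\rho_0$ vanishes somewhere, assume also that $\lambda$ is Lipschitz on $[0,1]$.

Then (1.1) has a unique global solution with $(\rho,\rho u,H)(0)=(\rho_0,\rho_0u_0,H_0)$ such that, on every finite time interval,

$$
\begin{gathered}
\rho\in L^\infty W^{1,q},\quad (u,H)\in L^\infty H^1\cap L^2H^2,\quad u\in L^1W^{2,q},\quad (\rho,\rho u,H)\in C_tL^2,\\
\sqrt t\,u\in L^2W^{2,q},\quad \sqrt t\,(u,H)\in L^\infty H^2,\quad \sqrt t\,(u_t,H_t)\in L^2H^1 .
\end{gathered}\tag{1.3}
$$

It satisfies $0\le\rho\le R_*$ for all time. With bars denoting means and $u_\infty=\overline{\rho_0u_0}/\bar\rho_0$,

$$\|\rho-\bar\rho_0\|_{L^2}+\|\sqrt\rho\,(u-u_\infty)\|_{L^2}+\|H-\bar H_0\|_{L^2}\le Ce^{-ct}.\tag{1.4}$$

If the data are smooth and $\rho_0>0$, the solution is smooth with positive density for all time.

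**Corollary 2.** Let $\gamma>1$ and $0\le a<1/2$.

1. These conclusions hold for data of arbitrary size when $\lambda=\rho^\beta$ with $\beta\ge1$, and when
$$\lambda(\rho)=\frac{\rho}{\log^a(e+\rho)}.$$
2. For every $K$ there is $\varepsilon_0>0$ such that, for $0\le\varepsilon\le\varepsilon_0$ and all data satisfying (1.2), they hold for $\lambda=\rho(1+\rho)^{-\varepsilon}\log^{-a}(e+\rho)$. If $\rho_0>0$, they also hold for $\lambda=\rho^{1-\varepsilon}$.

Part 1 follows by taking $K$ large. For part 2, take $K\ge3$ and choose $\varepsilon_0\le1$ with $(1+2R_*)^{\varepsilon_0}\le2$.

To my knowledge, the following points are new:

- The range $0<a<1/2$ in part 1, even for $H=0$.
- The endpoint $\beta=1$ for MHD.
- The time-uniform density bound at $\beta=1$ on the torus, even for $H=0$.

I treat only the torus, and at vacuum I claim the strong class (1.3) rather than classical regularity. No compatibility condition is needed. A fixed exponent $\beta<1$ with data of arbitrary size is not covered.

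### Method

Let $R$ be the maximal density. The arguments of [FJLL, FHL, LLY] bound the time integral of the supremum of the effective viscous flux with a factor $R\log R$. At best this shows that doubling the density dissipates an amount of energy $c\lambda(R)/(R\log R)$. For $\lambda=\rho/\log^a\rho$ with any $a>0$, these amounts are summable over dyadic $R$, so they do not exclude blow-up.

We estimate instead the *signed* integral of the flux along one particle path, and obtain the factor $R(\log R)^{1/2+\varepsilon}$. At each distance from the particle we split the velocity with a resolvent of the viscous operator. The high-frequency part contributes a time derivative and a small error. The low-frequency parts are summed by almost orthogonality, using the dyadic decomposition from the Rademacher–Menshov theorem. This is Section 5.

The other steps adapt known ideas:

- The moment estimate comes from [VK], in the subpolynomial form of [FJLL, LLY].
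- The $L^p$ bound for $H$ comes from [M].
- The logarithmic energy estimate comes from [HL, FJLL].
- The level-crossing argument comes from [FJLL, LLY].

## 2. Notation and standard tools

Write $\|\cdot\|_p$ for the $L^p$ norm and set

$$\nabla^\perp=(-\partial_2,\partial_1),\qquad \{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g,\qquad \mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}.$$

For a vector field $y$, put $d_y=\operatorname{div}y$ and $\omega_y=\partial_1y_2-\partial_2y_1$. Put also $d=d_u$, $w=\dot u$ and $\nu=2\mu+\lambda(\rho)$.

Besides the Sobolev, Moser and Calderón–Zygmund inequalities, we use the following results.

- **(T1)** $\|f\|_s\le C\sqrt s\,\|f\|_2^{2/s}\|f\|_{H^1}^{1-2/s}$ for $2\le s<\infty$, with $C$ independent of $s$ (see [HL]).
- **(T2)** $\|[b,\mathcal R_{ij}]f\|_p\le C_p\|\nabla b\|_2\|f\|_p$ for $1<p<\infty$ [CRW].
- **(T3)** $|\int f\{g,h\}|\le C\|\nabla f\|_2\|\nabla g\|_2\|\nabla h\|_2$ [CLMS].
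- **(T4)** $\|\nabla u\|_\infty\le C_q\big((\|d_u\|_\infty+\|\omega_u\|_\infty)\log(e+\|\nabla^2u\|_q)+\|\nabla u\|_2+1\big)$ for $q>2$ [HLX].
- **(T5)** Smooth data with positive density generate a local smooth solution of (1.1). It continues as long as its Sobolev norms and $\|1/\rho\|_\infty$ stay bounded [VH, Ka].

Until the end of Section 6, $(\rho,u,H)$ is a smooth solution on $[0,T]$ with $\rho>0$, and (A1) and (1.2) hold. Set

$$R(t)=\max\Big\{R_0,\ \sup_{s\le t}\|\rho(s)\|_\infty\Big\},\qquad R=R(T),\qquad N=\log R,$$

where $R_0\ge 100K$ is a large constant. We assume the inequality in (A2) for $0<s\le R$. Implicit constants depend only on $\mu,\eta,\gamma,a,K$ and the exponents in use. They do not depend on $T$, $R$ or $\inf\rho$.

**Proposition 3.** Under these assumptions, $R\le R_*(\mu,\eta,\gamma,a,K)$.

By a Galilean transformation, assume $\int\rho u=0$. Define

$$\langle y,z\rangle=\int\rho\,y\cdot z,\qquad \|y\|^2=\langle y,y\rangle,\qquad Q(y,z)=\int(\nu d_yd_z+\mu\omega_y\omega_z),$$

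and write $Q(y)=Q(y,y)$. A norm without a subscript is always this weighted norm. Put

$$A^2=Q(u),\qquad D=A^2+\eta\|\nabla H\|_2^2,\qquad B^2=\|w\|^2+\|\nabla^2H\|_2^2.$$

The energy identity gives

$$\|u\|+\|\rho\|_\gamma+\|H\|_2\lesssim1,\qquad\int_0^TD\,dt\lesssim1,\qquad\|u\|_{H^1}\lesssim A.\tag{2.1}$$

The last bound uses $\bar\rho\,\bar u=-\int\rho(u-\bar u)$.

With $\Sigma=P\,\mathrm{Id}-M$, the momentum equation reads

$$\langle w,z\rangle=-Q(u,z)+\int\Sigma:\nabla z\qquad\text{for all }z.\tag{2.2}$$

Write $\operatorname{div}M=\nabla M_1+\nabla^\perp M_2$, where $M_1,M_2$ are mean-zero Calderón–Zygmund transforms of $M$. Then

$$\rho w=\nabla F+\nabla^\perp\Omega,\qquad F=\nu d-P+M_1,\qquad\Omega=\mu\omega_u+M_2.\tag{2.3}$$

In particular $|\bar F|\lesssim1+\|\nu\|_1^{1/2}A$.

For $\theta(s)=\int_1^s(2\mu+\lambda(r))r^{-1}dr$, the continuity equation gives

$$D_t\theta(\rho)+P=-F+M_1.\tag{2.4}$$

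By (A1), $2\mu+\lambda$ is $\lesssim(1+s)^K$ and has comparable values on each interval $[s/2,s]$. Together with (A2), and writing $\theta=\theta(\rho)$, this gives

$$\nu+\rho^{3/4}+N^{-a}\rho\lesssim1+\theta_+\lesssim(1+\rho)^K.\tag{2.5}$$

## 3. Integrability of the magnetic field and the density

**Lemma 4.** For every $p<\infty$ and $\sigma>0$, we have $\|H\|_p\lesssim1$ and $\|\rho\|_p\lesssim R^\sigma$ on $[0,T]$.

*Proof.* Let $p\ge2$ and $g=|H|^{p/2}$. The induction equation gives

$$(\|g\|_2^2)'+c\|\nabla g\|_2^2\lesssim A\|g\|_4^2\lesssim A\|g\|_2\|g\|_{H^1}.$$

By (2.1), $g\lesssim1$ on half of the torus, so $\|g\|_{H^1}\lesssim1+\|\nabla g\|_2$. Hence $(\|g\|_2^2)'+c\|g\|_2^2\le C+CD\|g\|_2^2$. This proves the first bound.

For the density, set $\psi=\Delta^{-1}\operatorname{div}(\rho u)$ and $\mathcal G=\sum_{i,j}[u_i,\mathcal R_{ij}](\rho u_j)$. By (2.3), $F-\bar F=\dot\psi-\mathcal G$. Therefore

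$$D_t(\theta+\psi)+P=\mathcal G+M_1-\bar F.\tag{3.1}$$

For real $j\ge1$, Sobolev's inequality and (2.1) give

$$\|\psi\|_{j+2}\lesssim\|\rho u\|_{2(j+2)/(j+4)}\lesssim\|\rho\|_{1+j/2}^{1/2}.$$

So, by Hölder's inequality and (2.5), for every $\delta>0$,

$$\int\rho|\psi|^j\le C\int\rho^{1+j/2}\le\delta\int\rho\theta_+^j+C_\delta.$$

Put $f=(\theta+\psi)_+$. Since $|f-\theta_+|\le|\psi|$, we obtain

$$1+\int\rho f^j\simeq1+\int\rho\theta_+^j,\qquad\int\rho|\psi|^j\le\delta\int\rho f^j+C_\delta.\tag{3.2}$$

Fix an integer $m\ge2$, and let $Y=1+\int\rho f^m$ and $\Pi=\int\rho Pf^{m-1}$. Then $Y(0)\lesssim1$, and (3.1) gives

$$\tfrac1mY'+\Pi\le\int\rho f^{m-1}\big(|\mathcal G|+|M_1|+|\bar F|\big).$$

*The commutator.* Apply Hölder's inequality with $u\in L^{(m+1)N}$, then (T1) and $R^{1/N}=e$. This gives $\|\rho u\|_{m+1}\lesssim\sqrt N\|\rho\|_{m+1}A$. By (2.5) and (3.2), $\int\rho^{m+1}\lesssim N^{am}Y$. Hence, by (T2),

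$$\int\rho f^{m-1}|\mathcal G|\le Y^{1-1/m}\|\rho\|_{m+1}^{1/m}\|\mathcal G\|_{m+1}\lesssim N^{a+1/2}DY.$$

*The other terms.* We have $\|\nu\|_1\lesssim1+\int\rho\theta_+\lesssim Y^{1/m}$, so $|\bar F|\lesssim1+Y^{1/m}D$.

Let $j=m-1+1/K$. By (2.5), $f^{1/K}\lesssim1+P+|\psi|^{1/K}$. Young's inequality and (3.2) then give $\int\rho f^j\lesssim1+\Pi$. Since $M_1$ is bounded in every $L^p$, $p<\infty$, and $\rho$ is bounded in $L^\gamma$, another use of Young's inequality gives

$$C\int\rho f^{m-1}(1+|M_1|)\le\tfrac12\Pi+C'.$$

*Conclusion.* Altogether, $Y'+c\Pi\le C+CN^{a+1/2}DY$. Also

$$Y\lesssim R^K\Big(1+\int\rho\theta_+^{m-1}\Big)\lesssim R^K(1+\Pi).$$

Thus $Y'\le CN^{a+1/2}DY$ whenever $Y$ exceeds a fixed multiple of $R^K$. Since $a+1/2<1$, (2.1) yields

$$\int\rho^{1+3m/4}\lesssim Y\lesssim R^K\exp(CN^{a+1/2})\lesssim R^{K+1}.$$

The exponent $K+1$ does not depend on $m$. Taking $m$ large finishes the proof. ∎

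From now on, fix $\sigma=\frac12\min\{1,\gamma-1\}$ and define

$$Z^2=Q(u)-2\int\Sigma:\nabla u+\|\nabla H\|_2^2+R^\sigma.$$

By Lemma 4, if $R_0$ is large, then

$$Z^2\simeq D+R^\sigma,\qquad Z\ge1,\qquad\|P\|_4+\|\Sigma\|_4+\|\nu\|_1\lesssim Z,\qquad|\bar F|\lesssim Z^2.\tag{3.3}$$

## 4. The viscous form along the flow

At each time, $Q$ defines a nonnegative self-adjoint elliptic operator $\mathcal A$ on $L^2(\rho\,dx)$ by

$$\rho\mathcal Ay=-\nabla(\nu d_y)-\mu\nabla^\perp\omega_y.$$

The two terms on the right are orthogonal in $L^2(dx)$. Hence

$$\|\nabla(\nu d_y)\|_2^2+\mu^2\|\nabla\omega_y\|_2^2\le R\|\mathcal Ay\|^2.\tag{4.1}$$

For time-dependent fields, $\frac d{dt}\langle y,z\rangle=\langle\dot y,z\rangle+\langle y,\dot z\rangle$. Direct computation gives

$$D_td_y=d_{\dot y}-d\,d_y+\{u_1,y_2\}-\{u_2,y_1\},$$

$$D_t\omega_y=\omega_{\dot y}-d\,\omega_y-\{u_1,y_1\}-\{u_2,y_2\}.$$

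Consequently

$$\tfrac d{dt}Q(y,z)=Q(\dot y,z)+Q(y,\dot z)+\dot Q(y,z),\qquad\dot Q(y,z)=\mathcal B(y,z)+\mathcal B(z,y)+\mathcal C(y,z),\tag{4.2}$$

where

$$\mathcal B(y,z)=\int\nu d_z\big(\{u_1,y_2\}-\{u_2,y_1\}\big)-\mu\int\omega_z\big(\{u_1,y_1\}+\{u_2,y_2\}\big),$$

$$\mathcal C(y,z)=-\int d\,\big((\nu+\rho\lambda'(\rho))d_yd_z+\mu\omega_y\omega_z\big).$$

Put

$$g_y=(\nu d_y^2+\mu\omega_y^2)^{1/2},\qquad X_y=\|g_y\|_2=Q(y)^{1/2},\qquad G_y=\sqrt R\,\|\mathcal Ay\|+X_y.$$

**Lemma 5.** Let $2\le p<\infty$. If $\|f/\sqrt\nu\|_2\le X$, then

$$\|f/\sqrt\nu\|_p\lesssim X^{2/p}\big(\sqrt N(\|\nabla f\|_2+X)\big)^{1-2/p}.\tag{4.3}$$

Moreover,

$$\|g_y\|_p\lesssim X_y^{2/p}(\sqrt NG_y)^{1-2/p},\tag{4.4}$$

$$|\mathcal B(y,z)|\lesssim\sqrt R\,AX_y\|\mathcal Az\|,\qquad|\mathcal C(y,z)|\lesssim\int|d|\,g_yg_z,\tag{4.5}$$

$$|\dot Q(y,z)|\lesssim\sqrt NA\,(X_yG_z+G_yX_z).\tag{4.6}$$

*Proof.* The set $\{\rho\le2\bar\rho\}$ has measure at least $1/2$, and $\nu\lesssim1$ there. So $\|f\|_{H^1}\lesssim\|\nabla f\|_2+X$. Also $\|f\|_2\lesssim R^{K/2}X$. With $s=pN$, (T1) gives

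$$\|f\|_s\lesssim\sqrt NX^{2/s}(\|\nabla f\|_2+X)^{1-2/s}.$$

Interpolate $f/\sqrt\nu$ between $L^2$ and $L^s$. The exponent of the $L^s$ norm is $1-2/p+O(1/N)$, so (4.3) follows.

Estimate (4.4) follows from (4.1), from (4.3) with $f=\nu d_y$, and from (T1) for $\omega_y$. Estimate (4.5) follows from (T3), (4.1) and (A1). Combining (4.5) with (4.4) for $p=4$ gives (4.6). ∎

Define

$$h=\|g_u\|_4\gtrsim\|\nabla u\|_4,\qquad I=I(T)=1+\int_0^TR(t)D(t)\,dt.$$

By (2.1), $I\lesssim R$. Also, for each $t\le T$ there is a time

$$t_0\in[\max\{0,t-R^{-2}\},\,t]\quad\text{with}\quad D(t_0)\lesssim R^2.\tag{4.7}$$

When $t<R^{-2}$, take $t_0=0$.

**Lemma 6.** On $[0,T]$,

$$h^2\lesssim\sqrt NZ\big(\sqrt{R(t)}\,\|w\|+Z\big),\tag{4.8}$$

$$(\log Z^2)'+cB^2/Z^2\le CNR(t)Z^2,\qquad\log Z\lesssim NI.\tag{4.9}$$

*Proof.* By (2.3) and (3.3),

$$\|F/\sqrt\nu\|_2+\|\Omega\|_2\lesssim Z,\qquad \|\nabla F\|_2^2+\|\nabla\Omega\|_2^2\le R(t)\|w\|^2.$$

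Thus (4.3) gives (4.8).

Take $z=w$ in (2.2) and use (4.2):

$$\frac d{dt}\Big(Q(u)-2\int\Sigma:\nabla u\Big)+2\|w\|^2\le\dot Q(u,u)+C\int\big(|\dot\Sigma|+|\Sigma||\nabla u|\big)|\nabla u|.$$

In $\mathcal B(u,u)=2\int\nu d\,\{u_1,u_2\}$, substitute $\nu d=F+P-M_1$ and apply (T3) to the term containing $F$. This gives

$$|\dot Q(u,u)|\lesssim\sqrt{R(t)}\,BZ^2+Zh^2.$$

Since $|\dot\Sigma|\lesssim(P+|H|^2)|\nabla u|+|H||\Delta H|$, the last integral is $\lesssim Zh^2+Bh$.

Testing the induction equation with $-\Delta H$ gives

$$(\|\nabla H\|_2^2)'+2\eta\|\Delta H\|_2^2\lesssim A\|\nabla H\|_4^2+\|H\|_4hB\lesssim Z^2B+Bh.$$

Add the two inequalities and use (4.8) and Young's inequality. The result is $(Z^2)'+cB^2\le CNR(t)Z^4$, which is the first part of (4.9). Integrating it from the time $t_0$ of (4.7) gives the second part. ∎

## 5. The flux along a particle path

Fix a particle path $\xi$, so that $\xi'(t)=u(\xi(t),t)$.

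**Proposition 7.** Let $\varepsilon\in(0,1/2]$ and $0\le s<T$, and put $\mathcal I=I+R\int_s^TZ^2dt$. Then

$$\Big|\int_s^T\big(F(\xi(t),t)-\bar F(t)\big)\,dt\Big|\lesssim N^{1/2+\varepsilon}\,\mathcal I+R^{9/10}.$$

### 5.1 Decomposition

Let $-\Gamma$ be the gradient of the periodic Green function of $\Delta$. A smooth dyadic partition of unity gives $\Gamma=\sum_{n\ge0}\Gamma_n$, where

$$\operatorname{supp}\Gamma_n\subset\{2^{-n-2}\le|x|\le2^{-n}\},\qquad|\Gamma_n|\lesssim2^n,\qquad|\nabla\Gamma_n|\lesssim4^n.$$

Here $|x|$ is the distance to $0$ on the torus. Put $V_n(x,t)=\Gamma_n(x-\xi(t))$. By (2.3),

$$F(\xi)-\bar F=\sum_{n\ge0}\langle w,V_n\rangle,\qquad\dot V_n=(u-u(\xi))\cdot\nabla V_n.\tag{5.1}$$

The supports have bounded overlap. So, for every finite set $J$ of indices,

$$\Big\|\sum_{n\in J}V_n\Big\|^2\lesssim R|J|.\tag{5.2}$$

Define

$$\ell_n=N^{-2}2^{-n},\quad\tau_n=R\ell_n^2,\quad S_n=(1+\tau_n\mathcal A)^{-1},\quad y_n=S_nu,\quad z_n=\tau_nS_nV_n.$$

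The numbers $\tau_n$ do not depend on time. At each time the $S_n$ commute, and $0\le S_n\le S_{n+1}\le1$. Note that $\mathcal Az_n=(1-S_n)V_n$.

Let $A_n=\min\{A,\tau_n^{-1/2}\}$. The spectral theorem, with $\|u\|\lesssim1$ and $\|V_n\|\lesssim\sqrt R$, gives

$$\|u-y_n\|\lesssim\tau_n^{1/2}A_n,\quad X_{y_n}\lesssim A_n,\quad G_{y_n}\lesssim A_n/\ell_n,\quad X_{z_n}\lesssim R\ell_n,\quad G_{z_n}\lesssim R.\tag{5.3}$$

Since $\sum_n\tau_nx/(1+\tau_nx)^2\lesssim1$ uniformly in $x\ge0$, the numbers $\alpha_n=\ell_nG_{y_n}$ satisfy

$$\sum_n\alpha_n^2\lesssim A^2.\tag{5.4}$$

Testing (2.2) with $S_n\phi$ and using $Q(S_n\phi)\le\tau_n^{-1}\|\phi\|^2$ gives

$$\|S_nw\|\lesssim\min\{B,\tau_n^{-1/2}Z\}.\tag{5.5}$$

Finally, differentiate the identity $\langle y_n,\phi\rangle+\tau_nQ(y_n,\phi)=\langle u,\phi\rangle$ in time, with $\dot\phi=0$. At the time considered, choose $\phi=S_nV$. For every field $V$ we get

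$$\langle\dot y_n,V\rangle=\langle S_nw,V\rangle-\dot Q(y_n,\tau_nS_nV).\tag{5.6}$$

### 5.2 Almost orthogonality

**Lemma 8.** Let $J=\{n_1,\dots,n_2\}$ have $L$ elements. For every field $f$,

$$\Big|\sum_{n\in J}\langle(1-S_n)f,V_n\rangle\Big|\lesssim\sqrt{RL}\,\log(2L)\,\langle(1-S_{n_1})f,f\rangle^{1/2}.\tag{5.7}$$

If $L\lesssim N$, then

$$\Big|\sum_{n\in J}\dot Q(y_n,z_n)\Big|\lesssim N^{1/2+\varepsilon}RA^2.\tag{5.8}$$

*Proof.* **Step 1: proof of (5.7).** Put $T_m=S_{m+1}-S_m$ for $n_1\le m<n_2$, and $T_{n_2}=1-S_{n_2}$. These are nonnegative functions of $\mathcal A$, and $1-S_n=\sum_{m=n}^{n_2}T_m$.

Write $T_{J'}=\sum_{m\in J'}T_m$. Since $0\le T_{J'}\le1$, any family of disjoint sets $J'\subset J$ satisfies

$$\sum_{J'}\|T_{J'}f\|^2\le\langle(1-S_{n_1})f,f\rangle,\qquad\sum_{J'}Q(T_{J'}u)\le A^2.\tag{5.9}$$

Partition the triangle $\{(n,m)\in J^2:n\le m\}$ into rectangles $J_1\times J_2$ as follows. The diagonal points form one family. If $n<m$, then $n-n_1$ and $m-n_1$ lie in the left and right halves of a unique dyadic interval. Group the resulting rectangles into families by the length of that interval. There are $O(\log2L)$ families. Within each family the sets $J_1$ are disjoint, and so are the sets $J_2$.

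The sum in (5.7) equals $\sum\langle T_{J_2}f,\sum_{n\in J_1}V_n\rangle$, taken over all rectangles. Apply Cauchy–Schwarz in each family, with (5.2) and (5.9). This proves (5.7).

**Step 2: the terms $\mathcal B$.** By duality, (5.7) gives, for every interval $J_1\subset J$,

$$\Big\|\mathcal A\sum_{n\in J_1}z_n\Big\|\lesssim\sqrt{R|J_1|}\,\log(2L).$$

Since $y_n=u-\sum_{m\ge n}T_mu$,

$$\sum_{n\in J}\mathcal B(y_n,z_n)=\mathcal B\Big(u,\sum_{n\in J}z_n\Big)-\sum_{J_1\times J_2}\mathcal B\Big(T_{J_2}u,\sum_{n\in J_1}z_n\Big).$$

By (4.5), (5.9) and Cauchy–Schwarz in each family, this is $O(RA^2\sqrt L\log^2(2L))$.

For the transposed terms, (4.5), (5.3) and (5.4) give

$$\sum_{n\in J}|\mathcal B(z_n,y_n)|\lesssim RA\sum_{n\in J}\alpha_n\lesssim RA^2\sqrt L.$$

**Step 3: the terms $\mathcal C$.** Put $f_n=g_{y_n}g_{z_n}$. By (4.5),

$$\sum_{n\in J}|\mathcal C(y_n,z_n)|\lesssim A\Big\|\sum_{n\in J}f_n\Big\|_2.$$

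By (4.4) and (5.3), for $2\le p<\infty$,

$$\|g_{y_n}\|_p\lesssim A^{2/p}\alpha_n^{1-2/p}(\sqrt N/\ell_n)^{1-2/p},\qquad\|g_{z_n}\|_p\lesssim R\ell_n(\sqrt N/\ell_n)^{1-2/p}.$$

Hölder's inequality gives the following three bounds. For the first, place $g_{y_n}$ in $L^{2/\varepsilon}$.

$$\|f_n\|_2\lesssim R\sqrt NA^\varepsilon\alpha_n^{1-\varepsilon},\qquad\|f_n\|_{4/3}\lesssim RAN^{1/4}\ell_n^{1/2},\qquad\|f_n\|_4\lesssim RAN^{3/4}\ell_n^{-1/2}.$$

The first bound and (5.4) imply $\sum_{n\in J}\|f_n\|_2^2\lesssim R^2A^2NL^\varepsilon$. The other two imply

$$\int f_nf_m\lesssim R^2A^2N\,2^{-|n-m|/2}.$$

Use Cauchy–Schwarz for the pairs with $|n-m|\le2\log_2N$, and the last estimate for the remaining pairs. Since $L\lesssim N$,

$$\Big\|\sum_{n\in J}f_n\Big\|_2^2\lesssim R^2A^2N^{1+\varepsilon}\log N.$$

Together with Step 2, this proves (5.8). ∎

### 5.3 The boundary terms

**Lemma 9.** If $k\lesssim NR$, then $\big|\sum_{n\le k}\langle u-y_n,V_n\rangle\big|\lesssim R^{9/10}$ on $[0,T]$.

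*Proof.* Put $e_n=\langle(1-S_n)u,u\rangle$. Then $e_n$ decreases in $n$, and $0\le e_n\lesssim\min\{1,\tau_nA^2\}$. By (5.6) with $V=u$,

$$e_n'=2\langle w,u-y_n\rangle+\tau_n\dot Q(y_n,y_n).$$

We have $Q(y_n,u-y_n)=\tau_n\|\mathcal Ay_n\|^2\ge0$. So (2.2) and Lemma 4 give

$$\langle w,u-y_n\rangle\le-Q(u-y_n)+C\|\Sigma\|_2\,Q(u-y_n)^{1/2}\le CR^\sigma.$$

By (4.6) and (5.3),

$$\sum_n\tau_n|\dot Q(y_n,y_n)|\lesssim\sqrt{RN}\,A\sum_n\min\{A^2\tau_n^{1/2},\tau_n^{-1/2}\}\lesssim\sqrt{RN}\,A^2.$$

Let $n_0=\lceil R^{3/4}\rceil$. Sum over $n_0<n\le2n_0$ and integrate from the time $t_0$ of (4.7):

$$n_0\,e_{2n_0}(t)\lesssim R^34^{-n_0}+n_0R^{\sigma-2}+\sqrt{RN}.$$

Thus $e_{2n_0}\lesssim\sqrt NR^{-1/4}$. Apply (5.7) separately to the indices $n<2n_0$ and $2n_0\le n\le k$. The sum is at most

$$CN\sqrt{Rn_0}+CN\sqrt{Rk\,e_{2n_0}}\lesssim N^2R^{7/8}\lesssim R^{9/10}.\qquad∎$$

### 5.4 The smallest scales

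For $k\ge2$, put

$$r=2^{-k},\qquad W_k=\sum_{n>k}V_n,\qquad \varphi=e^{-|x-\xi|/r},$$

$$v(t)=\frac{\int\rho\varphi u}{\int\rho\varphi},\qquad\Phi_k=\langle u-v,W_k\rangle.$$

**Lemma 10.** We have $|\Phi_k|\lesssim RrA$ and $|\Phi_k'-\langle w,W_k\rangle|\lesssim\sqrt RB+Rrh^2$.

*Proof.* Let $\mathbb B$ be the ball of radius $r$ about $\xi$. Define $\kappa$ by $\int\rho\varphi=\kappa Rr^2$, so that $0<\kappa\lesssim1$. Since $\rho\le R$ and $\int_{\mathbb B}\rho\lesssim\kappa Rr^2$, splitting at the radius $r\sqrt\kappa$ gives

$$\int_{\mathbb B}\rho\,|x-\xi|^{-j}\lesssim R(r\sqrt\kappa)^{2-j}\qquad(0<j<2).\tag{5.10}$$

The field $W_k$ is supported in $\mathbb B$ and satisfies $|W_k|\lesssim|x-\xi|^{-1}$. Hence $\int\rho|W_k|\lesssim Rr\sqrt\kappa$.

Let $u_{\mathbb B}$ be the mean of $u$ over $\mathbb B$. The Poincaré–Sobolev inequality on dyadic balls gives $\int\varphi|u-u_{\mathbb B}|^4\lesssim r^2A^4$. By Jensen's inequality, $|v-u_{\mathbb B}|\lesssim A\kappa^{-1/4}$. Therefore

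$$|\Phi_k|\lesssim R\|u-u_{\mathbb B}\|_{L^4(\mathbb B)}\|W_k\|_{4/3}+A\kappa^{-1/4}Rr\sqrt\kappa\lesssim RrA.$$

For the derivative, use

$$\Phi_k'-\langle w,W_k\rangle=-v'\cdot\int\rho W_k+\langle u-v,\dot W_k\rangle,\qquad v'=\frac{\int\rho\varphi w+\int\rho(u-v)\dot\varphi}{\kappa Rr^2}.$$

The series defining $\Phi_k$ may be differentiated term by term because $u$ is smooth.

Put $U=u-u(\xi)$. Morrey's inequality gives $|U|\lesssim h|x-\xi|^{1/2}$. Hence $|\dot W_k|\lesssim h|x-\xi|^{-3/2}$ and

$$|v-u(\xi)|\le\Big(\frac{\int\rho\varphi|U|^4}{\kappa Rr^2}\Big)^{1/4}\lesssim h\sqrt r\,\kappa^{-1/4}.$$

Since $|\dot\varphi|\le\varphi|U|/r$, it follows that

$$|v'|\lesssim\frac B{r\sqrt{R\kappa}}+\frac{h^2}{\sqrt\kappa}.$$

So $|v'|\int\rho|W_k|\lesssim\sqrt RB+Rrh^2$. Finally, (5.10) with $j=1$ and $j=3/2$ gives

$$|\langle u-v,\dot W_k\rangle|\lesssim h^2\int_{\mathbb B}\rho\Big(|x-\xi|^{-1}+\sqrt r\,\kappa^{-1/4}|x-\xi|^{-3/2}\Big)\lesssim Rrh^2.\qquad∎$$

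### 5.5 Proof of Proposition 7

Set

$$\Psi_k=\sum_{n\le k}\langle u-y_n,V_n\rangle+\Phi_k.$$

By (5.1) and (5.6),

$$F(\xi)-\bar F-\Psi_k'=\sum_{n\le k}\Big(\langle S_nw,V_n\rangle-\dot Q(y_n,z_n)-\langle u-y_n,\dot V_n\rangle\Big)+\langle w,W_k\rangle-\Phi_k'.\tag{5.11}$$

Call $k$ *admissible* at time $t$ if $|k-\log_2(RNZ(t))|\le1$. For admissible $k$ and $r=2^{-k}$, (4.8) and the definition of $\tau_n$ give

$$Rrh^2\lesssim\sqrt RB+Z,\qquad A_n\lesssim Z\min\{1,R2^{n-k}\}.\tag{5.12}$$

We estimate the three sums in (5.11) for admissible $k$.

**First sum.** By (5.5),

$$\sum_{n\le k}|\langle S_nw,V_n\rangle|\lesssim\sum_{n\le k}\min\{\sqrt RB,\ N^3RZ^22^{n-k}\}\lesssim\sqrt RB\log N+RZ^2.$$

**Second sum.** By (4.6) and (5.3), $|\dot Q(y_n,z_n)|\lesssim\sqrt NRAA_n$. By (5.12), the indices $n\le k-\log_2R$ contribute $O(\sqrt NRZ^2)$. The remaining indices form an interval of length $O(N)$. By (5.8), they contribute $O(N^{1/2+\varepsilon}RZ^2)$.

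**Third sum.** Let $o_n$ be the root mean square of $u-u(\xi)$ over the ball of radius $2^{-n}$ about $\xi$. Use Poincaré's inequality on the dyadic balls down to radius $r$, and Morrey's inequality on the last ball. This gives

$$o_n\lesssim(1+k-n)A+h\sqrt r.$$

Since $\|\dot V_n\|\lesssim\sqrt R\,2^no_n$, (5.3) and (5.12) give

$$\sum_{n\le k}|\langle u-y_n,\dot V_n\rangle|\lesssim\frac R{N^2}\sum_{n\le k}A_no_n\lesssim RZ^2+RZh\sqrt r\lesssim RZ^2+\sqrt RB.$$

Combining these three estimates with Lemma 10, we obtain for admissible $k$

$$|F(\xi)-\bar F-\Psi_k'|\lesssim N^{1/2+\varepsilon}RZ^2+N^\varepsilon\sqrt RB.\tag{5.13}$$

**Integration in time.** By (4.9) and $Z\ge1$,

$$\int_s^T\frac{B^2}{Z^2}\,dt+\int_s^T|(\log Z)'|\,dt\lesssim N\mathcal I.$$

Cauchy–Schwarz then gives

$$\int_s^T\sqrt RB\,dt\lesssim\sqrt N\,\mathcal I.\tag{5.14}$$

Start at time $s$ with an integer $k$ nearest to $\log_2(RNZ)$. Keep it until $\log_2(RNZ)$ reaches $k\pm1$, then switch to that integer, and continue in this way. The current $k$ is always admissible. Between consecutive switches $\log_2Z$ changes by $1$, so there are $O(N\mathcal I)$ switches.

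At a switch, (5.3) and Lemma 10 give

$$|\Psi_{k\pm1}-\Psi_k|\lesssim R2^{-k}A\lesssim N^{-1}.$$

So the jumps add up to $O(\mathcal I)$.

Finally, an admissible $k$ satisfies $k\lesssim NR$ by (4.9). Lemmas 9 and 10 therefore give $|\Psi_k|\lesssim R^{9/10}$ at the times $s$ and $T$. Integrating (5.13) between switches and using (5.14) proves the proposition. ∎

## 6. The density bound

*Proof of Proposition 3.* Suppose first that $\|\rho(T)\|_\infty=R>R_0$. Choose a particle path with $\rho(\xi(T),T)=R$. Let $s$ be the last time at which its density equals $R/2$. This time exists because $\rho_0\le K<R/2$.

On $[s,T]$ we have $R(t)\ge R/2$. So (3.3) gives

$$\mathcal I\lesssim I+R^{1+\sigma}(T-s).$$

By (A2), $\theta(R)-\theta(R/2)\gtrsim RN^{-a}$. We also have $|\bar F|\lesssim Z^2$ and

$$\|M_1\|_\infty\lesssim\|\nabla M\|_4\lesssim\|H\|_8\|\nabla H\|_8\lesssim B.$$

Integrate (2.4) along the path. Using (5.14) and Proposition 7 with $\varepsilon=1/2-a$, we get

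$$cRN^{-a}+(R/2)^\gamma(T-s)\le CN^{1-a}\big(I+R^{1+\sigma}(T-s)\big)+CR^{9/10}.$$

Since $1+\sigma<\gamma$, we can fix $R_0$ so large that the last two terms are absorbed by the left side. What remains is $R/\log R\lesssim I(T)$.

The same argument applies on $[0,t]$ at every time $t\le T$ with $\|\rho(t)\|_\infty=R(t)>R_0$. Since $I$ is nondecreasing,

$$R(t)\le R_0+CI(t)\log(e+I(t))\qquad(0\le t\le T).$$

Therefore

$$I'(t)=R(t)D(t)\le C\,I(t)\log(e+I(t))\,D(t),\qquad I(0)=1.$$

By (2.1), $I$ is bounded independently of $T$, and so is $R$. ∎

## 7. Proof of Theorem 1

Let $R_*$ be the constant of Proposition 3 with $K+1$ in place of $K$. Consider first smooth data with $\rho_0>0$ that satisfy (1.2) with $K+1$. As long as $R(t)\le2R_*$, Proposition 3 gives $R(t)\le R_*$. By continuity, $\rho\le R_*$ throughout the lifespan.

The remaining steps follow the standard scheme of [Ho, HL, M]. In Steps 1–5 the constants may depend on a finite time horizon. Lemma 6 gives

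$$Z\lesssim1,\qquad\int_0^TB^2\,dt\lesssim1,\qquad h^2\lesssim1+\|w\|.$$

**Step 1: material derivatives.** Differentiate (2.2) with $\dot z=0$, and then take $z=w$:

$$\tfrac12(\|w\|^2)'+Q(w)\lesssim(1+h^2+\|\dot H\|_4)\|\nabla w\|_2.$$

The same operation on the weak form of the induction equation gives

$$\tfrac12(\|\dot H\|_2^2)'+\eta\|\nabla\dot H\|_2^2\lesssim h\|\nabla H\|_4\|\nabla\dot H\|_2+\|\dot H\|_4^2+(\|\nabla w\|_2+h^2)\|\dot H\|_4.$$

Put $E_1=1+\|w\|^2+\|\dot H\|_2^2$. Since $\|\dot H-\eta\Delta H\|_2\lesssim h$, we have $E_1\simeq1+B^2$. Also

$$h^4+\|\nabla H\|_4^4\lesssim E_1,\qquad \|\dot H\|_4^2\le\delta\|\nabla\dot H\|_2^2+C_\delta E_1.$$

Hence $E_1'+c\|\nabla(w,\dot H)\|_2^2\le CE_1$. Multiply by $t$ and use $\int\rho w=0$ to obtain

$$\sup_{t\le T}tB^2+\int_0^Tt\,\|(w,\dot H)\|_{H^1}^2\,dt\lesssim1.\tag{7.1}$$

**Step 2: the density gradient.** Let $b=1+B+\|\rho w\|_q$. By (7.1), $\sqrt t\,b\in L^2(0,T)$. Interpolation gives $\|\rho w\|_q\lesssim\|w\|^\vartheta\|w\|_{H^1}^{1-\vartheta}$ for some $\vartheta\in(0,1)$. Hence $b\in L^p(0,T)$ for some $p>1$.

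By (2.3), the functions $F,\Omega,M_1,M_2$ have $W^{1,q}$ norms $\lesssim b$. Thus $\|d\|_\infty+\|\omega_u\|_\infty\lesssim b$, and so $\inf\rho\gtrsim\inf\rho_0$. In either case of the theorem, $\lambda'$ is therefore bounded on the range of $\rho$.

Differentiating $d=(F+P-M_1)/\nu$ gives

$$\|\nabla^2u\|_q\lesssim b\,(1+\|\nabla\rho\|_q).$$

The continuity equation gives $(\|\nabla\rho\|_q)'\lesssim\|\nabla u\|_\infty\|\nabla\rho\|_q+\|\nabla^2u\|_q$. By (T4), the function $\Lambda=\log(e+\|\nabla\rho\|_q)$ satisfies $\Lambda'\lesssim b\log(e+b)\,\Lambda$. Consequently

$$\|\nabla\rho\|_q\lesssim1,\qquad\|u\|_{W^{2,q}}\lesssim b,\qquad\|u\|_{H^2}\lesssim1+B.$$

Together with (7.1), these estimates bound all the norms in (1.3).

**Step 3: global smooth solutions.** Let $s\ge3$ be an integer, $E_s=1+\|(\rho,u,H)\|_{H^s}^2$ and $1/q+1/q^*=1/2$. Away from $t=0$, the functions $\rho,1/\rho,u,H$ are bounded. Divide the momentum equation by $\rho$. The $H^s$ energy estimate, with the Moser product and commutator inequalities, gives

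$$E_s'+c\|(u,H)\|_{H^{s+1}}^2\lesssim(1+\|\nabla u\|_\infty^2)E_s+\|\nabla\rho\|_q^2\|u\|_{W^{s,q^*}}^2.$$

The last term is at most $\delta\|u\|_{H^{s+1}}^2+C_\delta E_s$. Also $\|\nabla u\|_\infty\lesssim b$, which is square integrable away from $t=0$. So every $E_s$ stays bounded, and the solution is global by (T5).

**Step 4: general data.** Mollify the data and add a small positive constant to the density. The bounds of Steps 1 and 2 are uniform in this approximation. The equations also bound $\rho_t$, $(\rho u)_t$ and $H_t$ in $L^2L^2$.

By the Aubin–Lions lemma, a subsequence converges to a solution in the class (1.3). The convergence is uniform for $\rho$, and holds in $C([t_1,T];H^1)$ for $(u,H)$, for each $t_1>0$. The bounds on the time derivatives show that the initial data are attained. The bound $\rho\le R_*$ passes to the limit.

**Step 5: uniqueness.** We argue as in [G]. Take two solutions in the class (1.3), labelled by superscripts, and denote their differences by $\tilde\rho,\tilde u,\tilde H$. The continuity equations give

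$$\|\tilde\rho(t)\|_2^2\lesssim t\int_0^t\|\tilde u\|_{H^1}^2.$$

Put $\tilde E=\int(\rho^{(1)}|\tilde u|^2+\delta|\tilde H|^2)$. Then $\tilde E(0+)=0$ and $\|\tilde u\|_{H^1}^2\lesssim\int\rho^{(1)}|\tilde u|^2+\|\nabla\tilde u\|_2^2$.

Test the differences of the momentum and induction equations with $\tilde u$ and $\delta\tilde H$. For small $\delta$, the term $C\delta\|H^{(2)}\|_4^2\|\tilde u\|_4^2$ is absorbed, and

$$
\begin{aligned}
\tilde E'+c\|\tilde u\|_{H^1}^2\lesssim{}&\big(1+\|\nabla u^{(2)}\|_\infty+\|(u^{(1)},H^{(1)},H^{(2)})\|_\infty^2\big)\tilde E\\
&+\big(1+\|\dot u^{(2)}\|_4^2+\|\nabla u^{(2)}\|_\infty^2\big)\|\tilde\rho\|_2^2.
\end{aligned}
$$

By (1.3), the first coefficient is integrable, and so is $t$ times the second. Gronwall's inequality for $\tilde E+c\int_0^t\|\tilde u\|_{H^1}^2$ gives uniqueness.

**Step 6: decay.** Here the constants are independent of time. Work with the smooth approximations in the frame $u_\infty=0$, and let

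$$E=\int\Big(\tfrac12\rho|u|^2+\tfrac12|H-\bar H|^2+\frac{\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)}{\gamma-1}\Big).$$

Then $E'=-D$. Since $\rho\le R_*$, $E$ is comparable to the square of the left side of (1.4), and $E\lesssim D+\|\rho-\bar\rho\|_2^2$.

Put $\zeta=\nabla\Delta^{-1}(\rho-\bar\rho)$, so that $\zeta_t=-\nabla\psi$. We have

$$|\langle u,\zeta\rangle|\lesssim E,\qquad |\langle u,\dot\zeta\rangle|\lesssim D,\qquad \|M-\bar M\|_2\lesssim\|\nabla M\|_1\lesssim\sqrt D.$$

Hence (2.2) gives

$$\langle u,\zeta\rangle'\ge c\|\rho-\bar\rho\|_2^2-CD.$$

For small $\delta$, the quantity $E-\delta\langle u,\zeta\rangle$ is comparable to $E$ and has derivative at most $-cE$. This proves (1.4), which passes to the limit. ∎
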